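\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\cc}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\gb}{\gamma_{\beta}}
\newcommand{\gub}{\gamma^{\beta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}

\title{A short proof of the vanishing of the genus-2 G-function for
$\mathbb{P}^{1}$ orbifolds of ADE type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of X. Liu and X. Wang that the genus-2
G-function is zero for $\mathbb{P}^{1}$ orbifolds of ADE type. Their general
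vanishing criterion is recovered as well. Under their genus-1 condition alone,
we show that the genus-2 G-function is a sum of two correlation functions.
Each of their other two conditions removes one of these.
\end{abstract}

B. Dubrovin, S. Liu and Y. Zhang \cite{DLZ} split the genus-2 potential of an
arbitrary semisimple Frobenius manifold as
\begin{equation} \label{eq:F2}
F_2=F_2'+G^{(2)}, \qquad F_2'=\sum_{p=1}^{16}c_pQ_p .
\end{equation}
Each $Q_p$ is a contraction of genus-0 and genus-1 correlation functions along
a graph. The remainder $G^{(2)}$ is the {\bf genus-2 G-function}. Its
expression in canonical coordinates fills more than a page.
Appendix~\ref{sec:G2} lists the facts about $F_2'$ and $G^{(2)}$ that we use.

The main conjecture of \cite{DLZ} predicts that $G^{(2)}=0$ for ADE
singularities and for $\mathbb{P}^1$ orbifolds of ADE type. Y. Fu, S. Liu,
Y. Zhang and C. Zhou \cite{FLZZ} treated the $A_n$ singularities by residue
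calculations. X. Liu and X. Wang settled all ADE singularities in \cite{LW1}
and the orbifolds in \cite{LW2}. Our aim is a simpler proof of the latter
result.

\begin{thm}[Liu--Wang] \label{thm:ADE}
If $\frac1{o_1}+\frac1{o_2}+\frac1{o_3}>1$, then the Gromov-Witten theory of
the orbifold $\mathbb{P}^1_{o_1,o_2,o_3}$ has $G^{(2)}=0$.
\end{thm}

Liu and Wang deduce this from a criterion for semisimple cohomological field
theories. In the notation of Section~\ref{sec:prel}, their hypotheses are the
following identities on the small phase space $\cH$:
\begin{align*}
&(C1)\qquad \cO:=\cc0{\ga\gua\gb\gub}\ \text{ is constant},\\
&(C2)\qquad \cc1{\ga}=C\eta_{1\alpha}\ \text{ for all $\alpha$, with $C$ a constant},\\
&(C3)\qquad \cc2{\ga}=\cc2{\tau_1(\ga)}=0\ \text{ for all $\alpha$}.
\end{align*}
We obtain the criterion from a formula which, to our knowledge, is new. In flat
coordinates, $G^{(2)}$ is a function of a point $v\in\cH$ and two vectors
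$v_x,v_{xx}\in\cH$.

\begin{thm} \label{thm:main}
If a semisimple cohomological field theory satisfies (C2), then
\begin{equation} \label{eq:formula}
G^{(2)}=\frac1{5760}\cc0{v_{xx}\,\ga\gua\gb\gub}
        +\frac12\cc2{T(v_x\circ v_x)},
\end{equation}
where $T(W)=\tau_1(W)-\cc0{W\gua}\ga$ for $W\in\cH$, and the right side is
evaluated at the point $v\in\cH$. In particular, (C1), (C2) and (C3) together
imply $G^{(2)}=0$.
\end{thm}

The proof in \cite{LW1,LW2} expands every coefficient of $G^{(2)}$ in rotation
coefficients and checks that it cancels. This requires genus-1 three-point
functions and the explicit formula for $F_2$ from \cite{L07}. We compute only
the two short coefficients that multiply terms with $u_{i,x}$ in the
denominator. Once these vanish, $G^{(2)}$ is a differential polynomial of
degree two, so it is determined by two kinds of derivatives at points of $\cH$.
We read these derivatives from \eqref{eq:F2}. For $F_2$ they are given by the
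relations of Mumford and Getzler. For $F_2'$, a count of legs shows that only
two of the sixteen graphs contribute. The long formulas for the other
coefficients of $G^{(2)}$ are never used.

Two steps follow Liu and Wang: the computation in Section~\ref{sec:poly} and
the dimension count in Section~\ref{sec:ADE}. Both are proved in full here, and
no result of \cite{LW1,LW2,FLZZ} is assumed. The count of legs refines the
observation in \cite{DLZ} that each $Q_p$ vanishes on $\cH$. The idea of reading
topological recursion relations as equations for derivatives in jet variables
is due to Eguchi, Getzler and Xiong \cite{EX,EGX}.

Section~\ref{sec:prel} collects the standard identities that we need.
Theorems~\ref{thm:main} and \ref{thm:ADE} are proved in
Sections~\ref{sec:main} and \ref{sec:ADE} respectively.

\section{Preliminaries}
\label{sec:prel}

Consider a cohomological field theory with state space $\cH$, pairing $\eta$
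and basis $\gamma_1,\dots,\gamma_N$, where $\gamma_1$ is the unit. Greek indices
are raised with $\eta$ and summed when repeated. The big phase space $\cP$ has
coordinates $t_n^\alpha$, $n\ge0$, and coordinate vector fields $\tau_n(\ga)$.
We write $\ga=\tau_0(\ga)$ and call linear combinations of the $\ga$
{\it primary}. The small phase space $\cH\subset\cP$ is given by $t_n^\alpha=0$
for $n>0$. The tensor $\cc g{W_1\cdots W_k}$ is the $k$-th derivative of the
genus-$g$ potential $F_g$ in these coordinates. Following \cite{L02}, let
$\tau_\pm$ be the linear operators sending $\tau_n(\ga)$ to $\tau_{n\pm1}(\ga)$,
with $\tau_{-1}(\ga)=0$, and put
\[ W\circ V=\cc0{WV\gua}\ga,\qquad T(W)=\tau_+(W)-\cc0{W\gua}\ga . \]
Then $\tau_-T(W)=W$.

Differentiating the string equation and restricting to $\cH$ gives
\begin{equation} \label{eq:string}
\cc g{\gamma_1W_1\cdots W_k}=\sum_{i=1}^k\cc g{W_1\cdots\tau_-(W_i)\cdots W_k}
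\qquad\text{on $\cH$, if $g\ge1$ or $k\ge3$.}
\end{equation}
The right side is zero when all $W_i$ are primary. We also have
$\cc0{\gamma_1\gua}=t_0^\alpha$ and $\cc0{\gamma_1\ga\gb}=\eta_{\alpha\beta}$ on
$\cH$. In \eqref{eq:F2}, the jet variables are regarded as functions on $\cP$
through
\begin{equation} \label{eq:jets}
v=\cc0{\gamma_1\gua}\ga,\qquad v_x=\cc0{\gamma_1\gamma_1\gua}\ga,\qquad
v_{xx}=\cc0{\gamma_1\gamma_1\gamma_1\gua}\ga .
\end{equation}
Their values on $\cH$ are $t_0^\alpha\ga$, $\gamma_1$ and $0$.

The topological recursion relations of genus 0 and genus 1 are
\begin{equation} \label{eq:trr}
\cc0{T(W)\,V\,U}=0,\qquad \cc1{T(W)}=\tfrac1{24}\cc0{W\gb\gub}.
\end{equation}
In genus 2 we use the relations of Mumford and Getzler \cite{Ge}, in the form
given in \cite{L02}:
\begin{align}
\cc2{T^2(W)}={}&\tfrac1{960}\cc0{W\ga\gua\gb\gub}
   +\tfrac7{10}\cc1{\ga}\cc1{\gua\circ W} \nonumber\\
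 &+\tfrac{13}{240}\cc0{W\ga\gua\gub}\cc1{\gb} \nonumber\\
 &+\tfrac1{10}\cc1{\ga\{\gua\circ W\}}-\tfrac1{240}\cc1{W\{\ga\circ\gua\}},
 \label{eq:mumford}\\[6pt]
\cc2{T(W)T(V)}={}&\tfrac1{576}\cc0{WV\ga\gua\gb\gub}+3\cc2{T(W\circ V)}
   \nonumber\\
 &+\tfrac{13}{10}\cc0{WV\gua\gub}\cc1{\ga}\cc1{\gb}
   +\tfrac{23}{240}\cc0{WV\ga\gua\gub}\cc1{\gb} \nonumber\\
 &+R(W,V)+R(V,W), \label{eq:getzler}
\end{align}
where
\begin{align*}
R(W,V)={}&\tfrac45\cc1{W\gua}\cc1{\ga\circ V}
   -\tfrac25\cc1{\{W\circ V\}\gua}\cc1{\ga}\\
 &+\tfrac1{48}\cc0{W\ga\gua\gub}\cc1{\gb V}
   +\tfrac7{60}\cc0{WV\gua\gub}\cc1{\ga\gb}\\
 &-\tfrac1{160}\cc1{WV\{\ga\circ\gua\}}
   +\tfrac1{30}\cc1{\gua\{\ga\circ W\}V}
   -\tfrac1{60}\cc1{\{W\circ V\}\ga\gua}.
\end{align*}
All that matters about $R$ is that each term has a genus-1 factor with at least
two insertions. Equations \eqref{eq:trr}--\eqref{eq:getzler} come from relations
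on moduli spaces of stable curves and do not require semisimplicity.

As in \cite{DLZ,LW1}, a theory is called {\it semisimple} if it has an Euler
vector field, and multiplication by this field has distinct eigenvalues
$u_1,\dots,u_N$ at a generic point of $\cH$. We work near such a point. (The
arguments are algebraic, so they also apply at the generic point of a formal
Frobenius manifold.) The $u_i$ are the canonical coordinates. Put
$\partial_i=\partial/\partial u_i$ and $h_i=\eta(\partial_i,\partial_i)^{1/2}$.
The $\partial_i$ are orthogonal and their sum is $\gamma_1$. The rotation
coefficients $\gamma_{ij}=\gamma_{ji}$, with $\gamma_{ii}=0$, satisfy the
following equations for distinct $i,j,k$ (see \cite{D} or
\cite[Section 2.1]{DLZ}):
\begin{equation} \label{eq:DE}
\begin{gathered}
\partial_jh_i=\gamma_{ij}h_j,\qquad \partial_ih_i=-\sum_l\gamma_{il}h_l,\qquad
\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\\
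(u_i-u_j)\,\partial_j\gamma_{ij}+\sum_l(u_i-u_l)\gamma_{il}\gamma_{lj}=\gamma_{ij}.
\end{gathered}
\end{equation}
Finally, by \cite{DZ1} (see also \cite[Section 2.1]{DLZ}),
\begin{equation} \label{eq:G1}
\partial_i(F_1|_{\cH})
 =H_i-\frac1{24}\sum_k\gamma_{ik}\Big(\frac{h_i}{h_k}-\frac{h_k}{h_i}\Big),
\qquad H_i:=\frac12\sum_k(u_i-u_k)\gamma_{ik}^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Condition (C2) is assumed throughout this section. From now on $W$ and $V$ are
constant primary vector fields, and $W\cO$, $WV\cO$ denote derivatives of the
function $\cO$. We first record what (C2) does to the recursion relations.

\begin{lem} \label{lem:C2}
Let $U_1,\dots,U_k$ be primary, with $k\ge2$. On $\cH$ we have
\begin{align}
\cc1{U_1\cdots U_k}&=0, \label{eq:g1a}\\
\cc1{T(W)U_1\cdots U_k}&=\tfrac1{24}\cc0{WU_1\cdots U_k\gb\gub}, \label{eq:g1b}\\
\cc2{T^2(W)}&=\tfrac1{960}W\cO+\tfrac7{10}C\cc1{W}, \label{eq:g2a}\\
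\cc2{T(W)T(V)}&=\tfrac1{576}WV\cO+3\cc2{T(W\circ V)}. \label{eq:g2b}
\end{align}
\end{lem}
\begin{pf}
Differentiating (C2) gives \eqref{eq:g1a}. Condition (C2) also says that
$\cc1{\gb}\gub=C\gamma_1$. Hence on $\cH$ the genus-1 relation in
\eqref{eq:trr} reads
\[ \cc1{\tau_+(W)}=C\cc0{W\gamma_1}+\tfrac1{24}\cc0{W\gb\gub}. \]
The first term on the right is linear in $t_0$. Differentiating $k$ times gives
\eqref{eq:g1b} with $\tau_+(W)$ in place of $T(W)$. The difference of these two
fields is primary, so it contributes nothing by \eqref{eq:g1a}.

In each of \eqref{eq:mumford} and \eqref{eq:getzler}, the third line vanishes by
\eqref{eq:g1a}. In the second line, the factor $\cc1{\gb}$ replaces $\gub$ by
$C\gamma_1$, and the result vanishes by \eqref{eq:string}. The first lines give
\eqref{eq:g2a} and \eqref{eq:g2b}.
\end{pf}

\subsection{Vanishing of the non-polynomial terms}
\label{sec:poly}

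\begin{lem} \label{lem:poly}
There are a linear form $A$ and a symmetric bilinear form $B$ on $\cH$, with
coefficients depending only on $v$, such that
\begin{equation} \label{eq:AB}
G^{(2)}=A(v_{xx})+\tfrac12B(v_x,v_x).
\end{equation}
\end{lem}
\begin{pf}
Substituting $\partial_x=\sum_ju_{j,x}\partial_j$ in \eqref{eq:Gi1}, we can write
$G_{i,1}^{(2)}=\sum_ja_{ij}(u)\,u_{j,x}/u_{i,x}$. We claim that
$a_{ij}=G_{ij}^{(2)}=0$ for $i\ne j$. By \eqref{eq:G2}, the function $G^{(2)}$ is
then a linear form in $u_{xx}$ plus a quadratic form in $u_x$. This shape is
preserved by a change of coordinates, so the lemma follows.

Fix $i\ne j$ and abbreviate
\[ r=\gamma_{ij},\quad m=\frac{r^2}{h_ih_j},\quad
\sigma=\sum_k\frac{\gamma_{ik}\gamma_{jk}}{h_k^2},\quad
d_k=\frac{\partial_kr}{h_k^2},\quad
\rho_k=\frac{\partial_kh_k}{h_k^3},\quad
s_k=\sum_l\frac{\gamma_{kl}}{h_kh_l}. \]
By (C2), $\partial_k(F_1|_{\cH})=C\eta(\gamma_1,\partial_k)=Ch_k^2$. So
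\eqref{eq:G1} becomes
\begin{equation} \label{eq:H}
24H_k=h_k^2\,(s_k+\rho_k+24C)\qquad\text{for all }k.
\end{equation}
We take $k=i$ and apply $L=(h_ih_j)^{-1}\partial_j$. Equations \eqref{eq:DE} give
$\partial_jH_i=-\frac12r^2+r^2$ and
\begin{equation} \label{eq:sum}
\sum_k\frac{\partial_j\gamma_{ik}}{h_jh_k}=d_j+rs_j-m .
\end{equation}
Since $h_i^2s_i=h_i\sum_k\gamma_{ik}/h_k$ and $h_i^2\rho_i=\partial_i\log h_i$,
we find
\begin{align*}
L(24H_i)&=12m, &
L(h_i^2s_i)&=rs_i+(d_j+rs_j-m)-\sigma-r\rho_j,\\
L(h_i^2)&=2r, &
L(h_i^2\rho_i)&=(h_ih_j)^{-1}\partial_i(rh_j/h_i)=d_i+m-r\rho_i .
\end{align*}
Therefore
\[ K:=d_i+d_j-\sigma-12m+r(s_i+s_j-\rho_i-\rho_j+48C)=0 . \]
Now copy \eqref{eq:Gij} and \eqref{eq:Gi1} term by term, using \eqref{eq:sum}
for the term that contains $\partial_x\gamma_{ik}$:
\begin{align*}
5760\,G_{ij}^{(2)}={}&r\Big(-48r\frac{H_j}{h_j^2}+12m-d_i-d_j
    +r(\rho_i+3\rho_j)+\sigma+r(s_j-s_i)\Big),\\
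5760\,\frac{h_i}{h_j}\,a_{ij}={}&96r\frac{H_i}{h_i^2}-7r\rho_i
    +48r\frac{H_j}{h_j^2}-rs_i-5r\rho_j\\
   &+3d_i+(d_j+rs_j-m)+2d_j-35m-3\sigma .
\end{align*}
By \eqref{eq:H} the right sides equal $-rK$ and $3K$. Both are zero, as claimed.
\end{pf}

\subsection{Vanishing orders of the graphs}
\label{sec:graphs}

Fix a point $z\in\cH$. Let $X$, $Y$, $Z$ be the {\it constant} vector fields on
$\cP$ that agree at $z$ with $T(W)$, $T(V)$, $T^2(W)$. They commute, and
\[ \tau_-(Z)=X,\qquad \tau_-(X)=W,\qquad \tau_-(Y)=V . \]
Give $X$ and $Y$ weight 1, and give $Z$ weight 2. We say that a function $f$ on
$\cP$ has {\it order} $\ge k$ if $(Df)(z)=0$ for every monomial $D$ in $X,Y,Z$
of weight less than $k$, including $D=1$. By the Leibniz rule, orders add under
multiplication.

\begin{lem} \label{lem:graphs}
At the point $z$,
\[ ZF_2'=\tfrac1{1152}W\cO+\tfrac7{10}C\cc1{W},\qquad
   XYF_2'=\tfrac1{576}WV\cO . \]
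\end{lem}
\begin{pf}
We first show that in each graph $Q_p$, {\it a vertex with $k\ge1$ legs has
order $\ge k$}. The vertex is a primary correlation function in which the legs
are insertions of $\gamma_1$. If its genus is 0, then by property (b) in
Appendix~\ref{sec:G2} it has at least four insertions, of which at least two are
not legs. So it vanishes at $z$ by \eqref{eq:string}. A monomial $D\neq1$ adds at
least one more insertion, and then \eqref{eq:string} can be used to remove all
$k$ legs. In each resulting term $\tau_-$ has been applied $k$ times in total.
This gives zero if the weight of $D$ is less than $k$.

Condition (C2) improves this bound in genus 1. By \eqref{eq:g1a}, the function
$\cc1{\ga\gb}$ has order $\ge1$. The functions $\cc1{\gamma_1\ga}$ and
$\cc1{\gamma_1\ga\gb}$ have order $\ge2$, because at $z$ we have
$\cc1{X\gamma_1\ga\cdots}=\cc1{W\ga\cdots}=0$, and likewise for $Y$.

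The graphs $Q_2,\dots,Q_{12}$ have at least three legs, so their order is
$\ge3$. By \eqref{eq:Q}, the graph $Q_{13}$ has order $\ge2+1$ and $Q_{15}$ has
order $\ge1+2$. Also $c_1=0$. Hence only $Q_{14}$ and $Q_{16}$ contribute to
$DF_2'$ at $z$ when $D$ is $Z$ or $XY$. In these two graphs the vertex with the
leg has order $\ge2$, so all of $D$ must act on it. The other factors are
evaluated at $z$, where $M=\eta$ and $\cc1{\gb}\gub=C\gamma_1$. Thus at $z$,
\[ DF_2'=\tfrac1{48}\,D\cc1{\gamma_1\ga\gua}
        +\tfrac7{10}C\,D\cc1{\gamma_1\gamma_1}. \]
By \eqref{eq:string}, \eqref{eq:g1a} and \eqref{eq:g1b}, the derivatives on the
right are
\begin{align*}
\cc1{Z\gamma_1\ga\gua}&=\cc1{X\ga\gua}=\tfrac1{24}W\cO,\\
\cc1{XY\gamma_1\ga\gua}&=\cc1{WY\ga\gua}+\cc1{XV\ga\gua}=\tfrac1{12}WV\cO,\\
\cc1{Z\gamma_1\gamma_1}&=\cc1{W},\\
\cc1{XY\gamma_1\gamma_1}&=2\cc1{WV}=0 .
\end{align*}
Substituting these values gives both formulas.
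\end{pf}

\subsection{Computation of $A$ and $B$}

We differentiate the jet variables \eqref{eq:jets} at $z$. Remove insertions of
$\gamma_1$ by \eqref{eq:string} until three insertions remain. A genus-0
three-point function containing $X$, $Y$ or $Z$ vanishes at $z$ by
\eqref{eq:trr}. This gives the following values:
\[
\begin{array}{c|ccccc}
 f & f(z) & Xf & Yf & XYf & Zf\\ \hline
 v & z & 0 & 0 & 0 & 0\\
 v_x & \gamma_1 & W & V & 2\,W\circ V & 0\\
 v_{xx} & 0 & 0 & 0 & 0 & W
\end{array}
\]
So \eqref{eq:AB} implies that, at $z$,
\[ ZG^{(2)}=A(W),\qquad XYG^{(2)}=B(W,V)+2B(\gamma_1,W\circ V). \]
On the other hand $G^{(2)}=F_2-F_2'$, and the values of $ZF_2$ and $XYF_2$ at
$z$ are \eqref{eq:g2a} and \eqref{eq:g2b}. Subtracting the values in
Lemma~\ref{lem:graphs}, we get
\begin{gather*}
A(W)=\big(\tfrac1{960}-\tfrac1{1152}\big)W\cO=\tfrac1{5760}W\cO,\\
B(W,V)+2B(\gamma_1,W\circ V)=3\cc2{T(W\circ V)} .
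\end{gather*}
Taking $V=\gamma_1$ in the last equation gives $B(\gamma_1,W)=\cc2{T(W)}$ for
every $W$. Substituting this back gives $B(W,V)=\cc2{T(W\circ V)}$, which proves
\eqref{eq:formula}. Condition (C1) gives $A=0$ and condition (C3) gives $B=0$.
This completes the proof of Theorem~\ref{thm:main}. \hfill$\Box$

\begin{rem}
{\rm Under (C2), conditions (C1) and (C3) are also necessary for $G^{(2)}=0$.
Indeed, $A=0$ is (C1). If $B=0$, then $\cc2{T(W)}=0$ on $\cH$ for all $W$. By
the dilaton equation, $\cc2{T(\gamma_1)}$ equals $2F_2$ on $\cH$ up to a
constant. Hence $F_2|_{\cH}$ is constant, and (C3) follows. The necessity of
(C3) was pointed out in \cite{LW1} for $C=0$.}
\end{rem}

\section{Proof of Theorem \ref{thm:ADE}}
\label{sec:ADE}

Put $\chi=\frac1{o_1}+\frac1{o_2}+\frac1{o_3}-1>0$. The Gromov-Witten theory of
$\mathbb{P}^1_{o_1,o_2,o_3}$ is a cohomological field theory \cite{CR,AGV}, and
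it is semisimple \cite{MT,R}. It remains to check (C1)--(C3), which we do by the
dimension count of \cite{LW2}.

The Chen-Ruan cohomology has a basis consisting of the unit $\gamma_1$, the
classes of the twisted sectors, and the point class $\gamma_N=\omega$. Let
$q_\alpha$ be the complex degree of $\ga$. Then $q_N=1$, and $0\le q_\alpha<1$
for $\alpha\neq N$. The class $\gua$ has degree $1-q_\alpha$, and
$\eta_{1\alpha}=\delta_{\alpha N}$. By the virtual dimension formula, an
invariant
$\langle\tau_{n_1}(\gamma_{\alpha_1})\cdots\tau_{n_k}(\gamma_{\alpha_k})\rangle_{g,d}$
of genus $g$ and degree $d\geq0$ is zero unless
\begin{equation} \label{eq:dim}
\sum_in_i=2g-2+d\chi+\sum_i(1-q_{\alpha_i}).
\end{equation}
The terms $d\chi$ and $1-q_{\alpha_i}$ are nonnegative. We also use the divisor
equation \cite{AGV}. It shows that a primary invariant
$\langle\omega\,\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}\rangle_{g,0}$ is zero
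whenever $2g-2+k>0$.

For $g=2$, equation \eqref{eq:dim} forces $\sum_in_i\ge2$. This gives (C3).

For a primary invariant with $g=1$, it forces $d=0$ and all insertions to be
$\omega$. By the divisor equation only $\langle\omega\rangle_{1,0}$ can be
nonzero. This gives (C2) with $C=\langle\omega\rangle_{1,0}$.

Finally, consider
$\langle\ga\gua\gb\gub\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}\rangle_{0,d}$
with $k\ge1$. The first four insertions contribute 2 to the last sum in
\eqref{eq:dim}. So $d=0$ and all the other insertions are $\omega$, and the
invariant vanishes by the divisor equation. This gives (C1).

Theorem~\ref{thm:main} now shows that $G^{(2)}=0$. \hfill$\Box$

\vspace{30pt}
\appendix
\centerline{\bf\Large Appendix}
\section{The genus-2 G-function}
\label{sec:G2}

Equation \eqref{eq:F2} is \cite[Theorem 1.1]{DLZ}, the statement that introduces
$G^{(2)}$. It holds for every semisimple Frobenius manifold. There $F_2$ is the
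potential determined by the Virasoro constraints \cite{DZ2}. For a semisimple
cohomological field theory this is the generating function of genus-2 descendant
invariants \cite{L07,T}. An additive constant would not matter, since we only
use derivatives of \eqref{eq:F2}.

The function $Q_p$ is read from its graph as follows \cite[Section 1]{DLZ}. A
vertex of genus $g\in\{0,1\}$ stands for a correlation function $\cc g{\cdots}$,
and each of its legs inserts $\gamma_1$. An edge inserts $\ga$ and $\gb$ at its
two ends and contracts them with $M^{\alpha\beta}$, the inverse of the matrix
$M_{\alpha\beta}=\cc0{\gamma_1\ga\gb}$. The four graphs that have a genus-1
vertex are
\begin{equation} \label{eq:Q}
\begin{aligned}
Q_{13}&=\cc0{\gamma_1\gamma_1\ga\gb}M^{\alpha\mu}M^{\beta\nu}
        \cc1{\gamma_\mu\gamma_\nu}, &
Q_{14}&=\cc1{\gamma_1\ga\gb}M^{\alpha\beta},\\
Q_{15}&=\cc0{\gamma_1\ga\gb\gamma_\mu}M^{\alpha\beta}M^{\mu\nu}
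        \cc1{\gamma_1\gamma_\nu}, &
Q_{16}&=\cc1{\gamma_1\ga}M^{\alpha\beta}\cc1{\gb},
\end{aligned}
\end{equation}
with coefficients $c_{13}=-\frac1{60}$, $c_{14}=\frac1{48}$,
$c_{15}=-\frac7{240}$ and $c_{16}=\frac7{10}$. Beyond this we need only two
properties of the list:
\begin{itemize}
\item[(a)] $c_1=0$, and each of $Q_2,\dots,Q_{12}$ has at least three legs.
\item[(b)] Every genus-0 vertex meets at least two ends of edges. If it carries
a leg, its valence is at least four.
\end{itemize}
The value of $c_1$ is part of the cited theorem. The rest follows from the rules
by which the graphs are selected in \cite{DLZ}. In a graph whose vertices all
have genus 0, the number of legs exceeds the number of vertices by one, and
$Q_1$ is the only such graph with a single vertex. No edge of such a graph is
separating. A trivalent genus-0 vertex with one leg in the middle of an edge is
always erased, since it cancels one factor $M^{\alpha\beta}$. For $Q_{13}$ and
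$Q_{15}$, property (b) is visible in \eqref{eq:Q}.

By \cite[Appendix A]{DLZ}, which is reproduced in \cite{LW2}, the genus-2
G-function has the form
\begin{equation} \label{eq:G2}
\begin{aligned}
G^{(2)}={}&\sum_i\big(G_{i,1}^{(2)}+G_{i,2}^{(2)}\big)u_{i,xx}
 +\sum_{i\ne j}G_{ij}^{(2)}\frac{u_{j,x}^3}{u_{i,x}}\\
 &+\frac12\sum_{i,j}P_{ij}^{(2)}u_{i,x}u_{j,x}+\sum_iQ_i^{(2)}u_{i,x}^2 .
\end{aligned}
\end{equation}
Here $u_i=u_i(v)$ and $x=t_0^1$. The coefficients $G_{i,2}^{(2)}$,
$P_{ij}^{(2)}$ and $Q_i^{(2)}$ are functions of $u$ alone, and we use nothing
else about them. The remaining coefficients are
\begin{align}
G_{ij}^{(2)}={}&-\frac{\gamma_{ij}^2H_j}{120h_j^2}+\frac{\gamma_{ij}^3}{480h_ih_j}
 -\frac{\gamma_{ij}}{5760}\Big(\frac{\partial_i\gamma_{ij}}{h_i^2}
      +\frac{\partial_j\gamma_{ij}}{h_j^2}\Big)
 +\frac{\gamma_{ij}^2}{5760}\Big(\frac{\partial_ih_i}{h_i^3}
      +\frac{3\partial_jh_j}{h_j^3}\Big) \nonumber\\
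 &+\sum_k\bigg(\frac{\gamma_{ij}\gamma_{ik}\gamma_{jk}}{5760h_k^2}
 +\frac{\gamma_{ij}^2}{5760h_k}\Big(\frac{\gamma_{jk}}{h_j}
      -\frac{\gamma_{ik}}{h_i}\Big)\bigg), \label{eq:Gij}\\[6pt]
u_{i,x}\,G_{i,1}^{(2)}={}&\frac{H_i\,\partial_xh_i}{60h_i^3}
 -\frac{7\,\partial_ih_i\,\partial_xh_i}{5760h_i^4} \nonumber\\
 &+\sum_k\bigg(\frac{\gamma_{ik}H_k\,u_{k,x}}{120h_ih_k}
 -\frac{\gamma_{ik}\,\partial_xh_i}{5760h_i^2h_k}
 -\frac{\gamma_{ik}(\partial_kh_k)u_{k,x}}{1152h_ih_k^2}
 +\frac{h_k(\partial_i\gamma_{ik})u_{k,x}}{1920h_i^3} \nonumber\\
 &\qquad\quad+\frac{\partial_x\gamma_{ik}}{5760h_ih_k}
 +\frac{(\partial_k\gamma_{ik})u_{k,x}}{2880h_ih_k}
 -\frac{7\gamma_{ik}^2u_{k,x}}{1152h_i^2}
 -\sum_l\frac{h_k\gamma_{il}\gamma_{kl}\,u_{k,x}}{1920h_ih_l^2}\bigg).
 \label{eq:Gi1}
\end{align}

\end{document}
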